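\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\def\O{{\mathcal O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\tsL}{\tilde{\mathcal{L}}}
\newcommand{\tsT}{\tilde{\mathcal{T}}}
\newcommand{\tT}{\tilde{\mathsf{T}}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\ti}{\tilde{i}}
\newcommand{\tj}{\tilde{j}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fY}{\mathfrak{Y}}
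\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the equivalence for stratified flops]{A short proof of the derived equivalence for stratified flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stratified flops, derived equivalences, Fourier-Mukai kernels, window subcategories}

\begin{abstract}
We give an elementary proof that Cautis's kernel induces a derived equivalence for the stratified Atiyah flop of type A, and that it restricts to the Cautis-Kamnitzer-Licata kernel for the stratified Mukai flop.
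\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper gives a direct proof of the main theorem of \cite{C}. That theorem concerns the natural deformations $\tY(k)$ and $\tY(N-k)$ of the cotangent bundles $T^*\G(k,N)$ and $T^*\G(N-k,N)$. It says that an explicit rank one sheaf on their fibre product induces an equivalence of derived categories. The sections of this sheaf are the functions with a pole of order at most $\binom{l+1}{2}$ along the $l$th component of the central fibre.

The idea is as follows. Locally the fibre product is the variety of pairs of $k \times k$ matrices with $AB = BA = t$, and the sheaf is a module $M$ on it. One can filter $M/tM$ by running through the components of the central fibre in either direction. The first filtration shows that the syzygies of $M$ have $GL_k$-weights in $[-k,0]$, and the second shows that they have weights in $[-k-1,-1]$. Hence the weights lie in $[-k,-1]$. This bound places the image of the functor in a ``window'', a category which embeds in the derived categories of both sides of the flop. The equivalence then follows formally.

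\subsection{Stratified Mukai and Atiyah flops}

The birational map between $T^*\G(k,N)$ and $T^*\G(N-k,N)$ is called the {\bf stratified Mukai flop}, and the one between their deformations the {\bf stratified Atiyah flop}. For $k=1$ the structure sheaf of the fibre product induces an equivalence \cite{K1,N1}. For $(k,N)=(2,4)$ it does not \cite{N2}, and Kawamata \cite{K2} found a correction in that case.

For general $k$, Cautis, Kamnitzer and Licata \cite{CKL1,CKL2,CKL3} built a categorical $\mathfrak{sl}_2$ action on cotangent bundles of Grassmannians. They proved that the convolution $\sT(k)$ of its Rickard complex is an equivalence for the Mukai flop. Cautis \cite{C} described $\sT(k)$ as a sheaf, deformed it to a sheaf $\tsT(k)$, and deduced from their theorem that $\tsT(k)$ is an equivalence for the Atiyah flop.

A second approach to the Mukai flop is the magic window theorem of Halpern-Leistner and Sam \cite{HLS}, which passes through matrix factorizations (see also \cite{HL2}). Tseu \cite{Ts} proved that $\sT(k)$ induces one of these window equivalences. To do so he transports the Rickard complex through Kn\"orrer periodicity and shows that its differentials successively cancel the terms outside the window. His paper is the closest to this one.

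Our proof of the equivalence (Theorem \ref{thm:main}) uses neither of these theories. It consists of sections \ref{sec:Cs}, \ref{sec:M} and \ref{sec:atiyah}, and besides standard homological algebra it needs only the Peter-Weyl theorem, the Cauchy formula and Bott's theorem. Because of the two filtrations, no differential has to be computed. Essential surjectivity of the window comes from the kernel itself, and full faithfulness is a weight count in matrix coordinates. The same argument reproves the equivalence for the Mukai flop (Corollary \ref{cor:mukai}).

Cautis's theorem also says that $\tsT(k)$ restricts to $\sT(k)$, and we prove this as well (Theorem \ref{thm:kernel}). The $\mathfrak{sl}_2$ action appears there because it defines $\sT(k)$. We use it only to see that the differentials of the Rickard complex are non-zero.

\subsection{Outline}

Section \ref{sec:prelim} introduces the varieties, their local model and the windows. Section \ref{sec:mukai} studies the module $M$ and identifies its central fibre with $\sT(k)$. Section \ref{sec:atiyah} proves the main theorem. Section \ref{sec:remarks} comments on the choice of line bundle, the Mukai flop and the inverse functor.

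\subsection{Acknowledgements}

Several ideas used here come from earlier work. Windows were developed in \cite{Se,DS,HL1,BFK}, and ours is the one used in \cite{HLS,Ts}, rewritten for modules over a complete intersection. Killing local cohomology by weights goes back to \cite{VdB,Te}. Proposition \ref{prop:window} is a hands-on version, for this example, of the full faithfulness results of \cite{HLS,HL2}. The strategy of extending a kernel to the stack and checking that it lies in a window is that of \cite{BCFMV} and \cite{Ts}. Syzygies are bounded by the Kempf-Lascoux-Weyman method \cite{W}, as in \cite{DS,Ts}. The resolutions $C_s', C_s''$ and the gluing argument in section \ref{sec:T} are adapted from \cite{C}. Finally, $\sT(k)$ is the associated graded of a Hodge module \cite{CDK}, and our decomposition of $M$ parallels the description of the Hodge ideals of the determinant in \cite{PR}.

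\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work over $\C$ and, as in \cite{C}, fix $k,N$ with $2k \le N$. Every space $Y$ has an action of $\C^\times$, and $D(Y)$ is its equivariant bounded derived category of coherent sheaves. Functors are derived, except for pushforward along an open embedding.

We write $\bS_\lambda$ for the Schur functor of a non-increasing sequence of integers $\lambda$. A representation of $GL_k$ {\bf has weights in $[u,v]$} if every entry of every torus weight lies in $[u,v]$. For an irreducible representation it is enough to check the highest weight.

We use Bott's theorem \cite[Section 4.1]{W} in the following form. Let $K$ be the tautological subbundle on a Grassmannian of subspaces of $Q$, and let $\eta = (\gamma,\delta)$. The total cohomology of $\bS_\gamma(Q/K) \otimes \bS_\delta K$ is either zero or $\bS_\nu Q$, where $(\nu_i - i)_i$ is a rearrangement of $(\eta_i - i)_i$. If $\eta$ is non-increasing then the cohomology is $\bS_\eta Q$, in degree zero.

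\subsection{Varieties}

Let $X \in \End(\C^N)$, $t \in \A^1$, $V_1 \in \G(k,N)$ and $V_2 \in \G(N-k,N)$. The two sides of the Atiyah flop are
\begin{align*}
\tY(k) &= \{ (X,V_1,t) : X\C^N \subset V_1,\ (X-t)V_1 = 0 \}, \\
\tY(N-k) &= \{ (X,V_2,t) : (X-t)\C^N \subset V_2,\ XV_2 = 0 \}.
\end{align*}
(Our $X$ and $t$ are $X - x \cdot \mathrm{id}$ and $-2x$ in \cite{C}.) Both are vector bundles over Grassmannians, and their fibres at $t=0$ are the cotangent bundles $Y(k)$ and $Y(N-k)$. The group $\C^\times$ scales $X$ and $t$ with weight two. The equivariant shift is normalized so that $t$ is a map $\O \to \O\{2\}$.

Let $\ti: \tZ(k) \to \tY(k) \times_{\A^1} \tY(N-k)$ be the closed subscheme where the two matrices $X$ agree. On it we have the tautological map $A: V_1 \to \C^N/V_2$ and the map $B: \C^N/V_2 \to V_1$ induced by $X$. In these terms
$$\tZ(k) = \{ (V_1,V_2,B,t) : AB = t,\ BA = t \}.$$
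The open subscheme $\tj: \tZ^o(k) \to \tZ(k)$ and the reduced closed subschemes $Z_s(k)$, for $0 \le s \le k$, are defined by
\begin{equation}\label{eq:ranks}
\begin{aligned}
\tZ^o(k) &: \ \rank A + \rank B \ge k-1, \\
Z_s(k) &: \ t=0,\ \rank A \le s,\ \rank B \le k-s.
\end{aligned}
\end{equation}
We put $Z_s^o(k) = Z_s(k) \cap \tZ^o(k)$ and
$$L = \det(V_1) \otimes \det(\C^N/V_2)^\vee \cong \det(\C^N/V_1)^\vee \otimes \det(V_2).$$

\subsection{The local model}\label{sec:local}

Fix vector spaces $V,Q$ of dimension $k$ and let
$$C = \{ (A,B,t) \in \Hom(V,Q) \times \Hom(Q,V) \times \A^1 : AB = t,\ BA = t \}.$$
The group $GL(V) \times GL(Q) \times \C^\times$ acts on $C$, with $\C^\times$ scaling $B$ and $t$. Define $C^o$, $C_s$ and $C_s^o$ by the conditions (\ref{eq:ranks}).

Choosing frames for $V_1$ and $\C^N/V_2$ gives a morphism
$$\tZ(k) \to [C/GL(V) \times GL(Q)].$$
It is smooth, because composition $\Hom(V,\C^N) \times \Hom(\C^N,Q) \to \Hom(V,Q)$ is a submersion wherever the first map is injective. So an equivariant sheaf on $C$ {\bf induces} one on $\tZ(k)$. This operation is exact and commutes with pushforwards.

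\begin{Lemma}\label{lem:C}
The schemes $C$ and $C_s$ are irreducible. Locally, $C^o$ is the product of a smooth variety and $\{(\alpha,\beta,t) \in \A^3 : \alpha\beta = t\}$. Thus $C^o$ is smooth and $\{t=0\}$ is the reduced normal crossing divisor $\sum_s C_s^o$. Moreover $C^o_s \cap C^o_{s'} = \emptyset$ if $|s-s'| > 1$.
\end{Lemma}
\begin{proof}
In suitable bases, a point with $t=0$ has $A = \diag(1_p,0)$ and $B = \diag(0,1_q)$ with $p+q \le k$. Hence $C_s$ is the closure of the orbit with $(p,q) = (s,k-s)$, and the $C_s$ cover $\{t=0\}$. The curve
\begin{equation}\label{eq:curve}
A = \diag(1_s,\, t \cdot 1_{k-s}), \qquad B = \diag(t \cdot 1_s,\, 1_{k-s})
\end{equation}
shows that this orbit lies in the closure of $\{t \ne 0\} \cong GL_k \times \C^\times$.

Where an entry of $A$ is invertible, row and column operations make $A = \diag(1,A')$. The equations then say that $B = \diag(t,B')$ with $A'B' = B'A' = t$. The same applies with $A$ and $B$ exchanged. Near a point of $C^o$ we can do this $k-1$ times, which gives the local form. The last claim is clear from (\ref{eq:ranks}).
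\end{proof}

\subsection{Windows}\label{sec:windows}

Let $G = GL(Q)$ and let $\bV$ be the space of triples $(a,b,t)$ with $a: Q \to \C^N$, $b: \C^N \to Q$ and $t \in \A^1$. Here $\C^\times$ scales $a$ and $t$ with weight two. Put
$$S = \C[\bV], \qquad \mu = ba - t, \qquad R = S/(\mu_{pq}), \qquad \fY = [\Spec R/G].$$
The locus where $b$ has corank $r$ and $ba = 0$ has codimension $r(N-k+r) + k(k-r) \ge k^2$. So $t$ and the $k^2$ entries $\mu_{pq}$ form a regular sequence.

Setting $X = ab$ identifies $\tY(k)$ with the open substack of $\fY$ where $a$ is injective (take $V_1 = aQ$). It identifies $\tY(N-k)$ with the open substack where $b$ is surjective (take $V_2 = \ker b$). We denote the restriction functors by
$$D(\tY(k)) \xleftarrow{\res_+} D(\fY) \xrightarrow{\res_-} D(\tY(N-k)).$$

For $w \in \Z$, consider the thick subcategory of $D([\bV/G])$ generated by the modules $U \otimes S\{n\}$, where $U$ is a representation of $G$ with weights in $[w,w+N-1]$. The {\bf window} $\sW_w \subset D(\fY)$ is the full subcategory of complexes which lie in it when regarded as complexes of $S$-modules.

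There are two symmetries. Tensoring with $\det Q$ takes $\sW_w$ to $\sW_{w+1}$. Transposition $(Q,a,b) \mapsto (Q^\vee, b^\vee, a^\vee)$ exchanges the two open substacks and takes $\sW_w$ to $\sW_{1-N-w}$. It respects the $\C^\times$ action on $\fY$, since scaling $a$ and scaling $b$ differ by the centre of $G$.

\section{Kernels for stratified Mukai flops}\label{sec:mukai}

The open set $\{t \ne 0\} \subset C$ has coordinates $B^{-1}: V \xrightarrow{\sim} Q$ and $t \in \C^\times$. By the Peter-Weyl theorem its ring of functions is
$$\bigoplus_{n \in \Z} \ \bigoplus_{\lambda_1 \ge \dots \ge \lambda_k} t^n P_\lambda, \qquad P_\lambda \cong \bS_\lambda V \otimes (\bS_\lambda Q)^\vee,$$
where $P_\lambda$ is spanned by the matrix entries of $\bS_\lambda(B^{-1})$. The summands are distinct irreducible representations of $GL(V) \times GL(Q) \times \C^\times$, so every invariant subspace is a sum of some of them.

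Let $\ord_l$ be the order of vanishing along $C_l^o$. It can be computed on a general translate of the curve (\ref{eq:curve}) with $s=l$. There $B^{-1} = \diag(t^{-1} \cdot 1_l, 1_{k-l})$, so
\begin{equation}\label{eq:ord}
\ord_l(f) = n - (\lambda_1 + \dots + \lambda_l) \quad \text{ for } 0 \ne f \in t^n P_\lambda.
\end{equation}
In inequalities below we take $\lambda_0 = \infty$ and $\lambda_{k+1} = -\infty$.

\subsection{The varieties $C_s$}\label{sec:Cs}

Let $K \subset Q$ and $W \subset V$ be the tautological bundles on $\G(s,Q) \times \G(k-s,V)$. Consider the vector bundle
$$C_s'' = \{ (K,W,A,B) : A \in \Hom(V/W,K),\ B \in \Hom(Q/K,W) \}$$
and the projective surjection $\rho: C_s'' \to C_s$ which forgets $K$ and $W$. If $\rank A = s$ or $\rank B = k-s$ then we can recover $K$ and $W$, so $\rho$ is birational and $\dim C_s = k^2$. The preimage of $C_s \setminus C_s^o$ is the locus where the coranks of two square matrices add up to at least two. Hence $C_s \setminus C_s^o$ has codimension at least two in $C_s$.

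\begin{Lemma}\label{lem:Cs}
\begin{enumerate}
\item As a representation of $GL(V) \times GL(Q)$, the ring $\C[C_s]$ is the sum of the $P_\lambda$ with $\lambda_s \ge 0 \ge \lambda_{s+1}$, each occurring once.
\item We have $\rho_* \O_{C_s''} \cong \O_{C_s}$. In particular $C_s$ is normal.
\item The $GL(Q)$-representation $\Tor_*^{\C[A,B]}(\C[C_s],\C)$ has weights in $[s-k,s]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Write $\lambda = \lambda^+ + \lambda^-$, where $\lambda^+_i = \max(\lambda_i,0)$. If $t^nP_\lambda$ consists of regular functions on $C$ then $n \ge |\lambda^+|$ by (\ref{eq:ord}). Conversely, $t^{|\lambda^+|}P_{\lambda^+}$ consists of polynomials in $A = tB^{-1}$ and $P_{\lambda^-}$ consists of polynomials in $B$. The product of their highest weight vectors generates $t^{|\lambda^+|}P_\lambda$. So the regular functions are the sum of the $t^nP_\lambda$ with $n \ge |\lambda^+|$. Such a summand survives on $C_s$ exactly when $n = |\lambda^+| = \lambda_1 + \dots + \lambda_s$, which gives (1).

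(2) By the Cauchy formula, the pushforward of $\O_{C_s''}$ to the base of the bundle is
\begin{equation}\label{eq:cauchy}
\bigoplus_{\alpha,\beta} \big( \bS_\alpha(V/W) \otimes \bS_\beta W^\vee \big) \otimes \big( \bS_\beta(Q/K) \otimes \bS_\alpha K^\vee \big),
\end{equation}
where $\alpha$ and $\beta$ are partitions with at most $s$ and $k-s$ parts. By Bott's theorem neither factor has higher cohomology. The sections of the summand form $P_\lambda$ with $\lambda = (\alpha_1, \dots, \alpha_s, -\beta_{k-s}, \dots, -\beta_1)$. So by (1) the injection $\C[C_s] \to H^0(\O_{C_s''})$ is onto.

(3) The bundle $C_s''$ is a subbundle of the trivial bundle with fibre $\Hom(V,Q) \times \Hom(Q,V)$. Its annihilator $\xi$ is filtered by
$$V \otimes (Q/K)^\vee, \qquad (V/W)^\vee \otimes Q/K, \qquad W \otimes K^\vee, \qquad V^\vee \otimes K.$$
Push forward the Koszul resolution of $\O_{C_s''}$ and restrict to $A=B=0$. By (2), this identifies the sum of the Tor groups with $H^*(\wedge^* \xi)$. Now $\wedge^*\xi$ is filtered by bundles $\sV \otimes \bS_\gamma(Q/K) \otimes \bS_\delta K$, where $\sV$ comes from $\G(k-s,V)$ and
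$$-k \le \gamma_i \le s, \qquad s-k \le \delta_i \le k.$$
Since $\gamma$ has $k-s$ entries, the sequence $\eta = (\gamma,\delta)$ satisfies $s-2k \le \eta_i - i \le s-1$ for all $i$. By Bott's theorem, any $\bS_\nu Q$ in the cohomology has $\nu_1 \le s$ and $\nu_k \ge s-k$.
\end{proof}

\subsection{The module $M$}\label{sec:M}

Define
$$M = H^0\Big(C^o, \O\big(\textstyle\sum_{l=0}^k \binom{l+1}{2} [C^o_l]\big)\Big).$$
Thus $M$ consists of the functions $f$ on $\{t \ne 0\}$ for which all the numbers $e_l(f) = \ord_l(f) + \binom{l+1}{2}$ are non-negative. It is a finitely generated $\C[A,B,t]$-module, since $t^{\binom{k+1}{2}}M$ consists of regular functions by the proof of Lemma \ref{lem:Cs}(1). The submodules
\begin{align*}
M_{\le s} &= \{ f \in M : e_l(f) > 0 \text{ for all } l > s \}, \\
M_{\ge s} &= \{ f \in M : e_l(f) > 0 \text{ for all } l < s \}
\end{align*}
form two filtrations, running from $M_{\le -1} = M_{\ge k+1} = tM$ to $M_{\le k} = M_{\ge 0} = M$.

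\begin{Proposition}\label{prop:filtrations}
Let $g_s = t^{\binom{s}{2}} (\det B)^{-s}$. For $0 \le s \le k$ the quotients $M_{\le s}/M_{\le s-1}$ and $M_{\ge s}/M_{\ge s+1}$ are free $\C[C_s]$-modules of rank one, generated by $g_s$ and $g_{s+1}$ respectively.
\end{Proposition}
\begin{proof}
We have $e_l(g_s) = \frac{1}{2}(l-s)(l-s+1)$. This is zero for $l = s-1,s$ and positive otherwise. So multiplication by $g_s$ and by $g_{s+1}$ embeds $\C[C_s]$ in the two quotients. By Lemma \ref{lem:Cs}(1) the images consist of the $P_\lambda$ with
\begin{equation}\label{eq:durfee}
\lambda_s \ge s \ge \lambda_{s+1} \qquad \text{and} \qquad \lambda_s \ge s+1 \ge \lambda_{s+1}
\end{equation}
respectively.

On the other hand, by (\ref{eq:ord}) we have $e_l = n - \sigma_l$ on $t^nP_\lambda$, where $\sigma_l = \sum_{i \le l} (\lambda_i - i)$. So each $P_\lambda$ occurs exactly once in $M/tM$, with $n = \max_l \sigma_l$. It occurs in $M_{\le s}/M_{\le s-1}$ when $s$ is the last index attaining this maximum, and in $M_{\ge s}/M_{\ge s+1}$ when $s$ is the first. Since $\lambda_i - i$ is strictly decreasing, these are the two conditions (\ref{eq:durfee}).
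\end{proof}

\begin{Corollary}\label{cor:weights}
The module $M$ has a finite equivariant resolution by modules $U \otimes \C[A,B,t]$, where each $U$ has $GL(Q)$-weights in $[-k,-1]$.
\end{Corollary}
\begin{proof}
Give $A,B,t$ the degrees $1,1,2$ and take the minimal equivariant free resolution. Since $t$ acts injectively on $M$, its terms are generated by
$$\Tor_*^{\C[A,B,t]}(M,\C) \cong \Tor_*^{\C[A,B]}(M/tM,\C).$$
The function $g_s$ spans the representation $(\det Q)^{-s}$. By Lemma \ref{lem:Cs}(3), the first filtration therefore shows that the weights lie in $[-k,0]$. The second shows that they lie in $[-k-1,-1]$.
\end{proof}

\subsection{The kernel $\sT(k)$}\label{sec:T}

This subsection is needed only for the last assertion of Theorem \ref{thm:main}. We first recall from \cite{CKL3} how $\sT(k)$ is defined, in the normalization of \cite{C}. Write points of $Y(k-s) = T^*\G(k-s,N)$ as $(X,W)$. For $i=1,2$ let
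$$\Gamma_i = \{ (X,W,V_i) : W \subset V_i,\ X\C^N \subset W,\ XV_i = 0 \}.$$
These are smooth subvarieties of half the dimension in $Y(k) \times Y(k-s)$ and $Y(k-s) \times Y(N-k)$. Put
\begin{align*}
\sE^{(s)} &= \O_{\Gamma_1} \otimes \det(\C^N/V_1)^{-s} \otimes \det(W)^s \{s(k-s)\}, \\
\sF^{(N-2k+s)} &= \O_{\Gamma_2} \otimes \det(V_2/W)^s \{k(N-2k+s)\},
\end{align*}
and let $\Theta_s = \sF^{(N-2k+s)} * \sE^{(s)}[-s]\{s\}$, where $*$ is composition of kernels. The $\mathfrak{sl}_2$ action provides maps $d_s: \Theta_s \to \Theta_{s-1}$, recalled in Lemma \ref{lem:nonzero}, and $\sT(k)$ is the convolution of the resulting complex. Explicitly, write $\sG_s = \Theta_s[s]$. Then there are exact triangles
\begin{equation}\label{eq:postnikov}
\sT_{\le s} \to \sT_{\le s+1} \to \sG_{s+1} \to \sT_{\le s}[1]
\end{equation}
with $\sT_{\le 0} = \sG_0$ and $\sT_{\le k} = \sT(k)$, such that the composite $\sG_{s+1} \to \sT_{\le s}[1] \to \sG_s[1]$ is $d_{s+1}$ up to shift and sign.

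\begin{Proposition}\label{prop:theta}
We have $\sG_s \cong \O_{Z_s(k)} \otimes L^s \{k(N-2k) + 2ks - s^2 + s\}$.
\end{Proposition}
\begin{proof}
The line bundles and shifts multiply to the stated ones, so we must show that $\O_{\Gamma_2} * \O_{\Gamma_1} \cong \O_{Z_s(k)}$. In $Y(k) \times Y(k-s) \times Y(N-k)$, the preimages of $\Gamma_1$ and $\Gamma_2$ intersect in the scheme induced by
$$C_s' = \{ (W,A,B) : A \in \Hom(V/W,Q),\ B \in \Hom(Q,W),\ BA = 0 \}.$$
The map $\rho$ factors through a birational surjection $\rho': C_s'' \to C_s'$. So the intersection has the expected dimension $2k(N-k)$. It is therefore Tor-independent, and $C_s'$ is a local complete intersection.

Where $A: V/W \to Q$ is injective or $B: Q \to W$ is surjective, the map $(A,B) \mapsto BA$ is a submersion and $C'_s$ is smooth. The remaining locus is the image of a subset of $C_s''$ of codimension at least two. Hence $C_s'$ is normal. The higher direct images of $\O_{C_s''}$ under $\rho'$ vanish by (\ref{eq:cauchy}) and Bott's theorem on $\G(s,Q)$. Thus $\rho'_*\O_{C_s''} \cong \O_{C_s'}$, and by Lemma \ref{lem:Cs}(2) the pushforward of $\O_{C_s'}$ is $\O_{C_s}$.
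\end{proof}

\begin{Theorem}\label{thm:kernel}
The kernel $\sT(k)$ is isomorphic to the sheaf $\sT'$ on $Y(k) \times Y(N-k)$ induced by $(M/tM)\{k(N-2k)\}$.
\end{Theorem}
\begin{proof}
{\bf Step 1.} The line spanned by $g_s$ induces the line bundle $L^s\{2ks - s^2 + s\}$. So by Propositions \ref{prop:filtrations} and \ref{prop:theta}, the modules $M_{\le s}$ induce a filtration $\sT'_{\le s}$ of $\sT'$ with quotients $\sG_s$. By (\ref{eq:postnikov}), $\sT(k)$ is also a sheaf with such a filtration.

Let $\Omega \subset Y(k) \times Y(N-k)$ be the complement of $\tZ(k) \setminus \tZ^o(k)$. Each $\sG_s$ is a line bundle on a normal variety, and $\Omega$ omits a subset of codimension at least two of that variety. So the local cohomology sheaves of $\sG_s$ along the complement of $\Omega$ vanish in degrees $0$ and $1$. The same then holds for any iterated extension of the $\sG_s$, which is therefore the pushforward of its restriction to $\Omega$. Thus it suffices to compare $\sT(k)$ and $\sT'$ on $\Omega$. Also, the extension of $\sG_{s+1}$ by $\sG_s$ with class $d_{s+1}$, which is non-split by Lemma \ref{lem:nonzero} below, stays non-split on $\Omega$.

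{\bf Step 2.} We claim that the equivariant group $\Ext^1_\Omega(\sG_{s+1},\sG_s)$ is one-dimensional and is spanned by the class of $\sT'_{\le s+1}/\sT'_{\le s-1}$. The supports meet in $D_s = Z_s^o(k) \cap Z_{s+1}^o(k)$. By Lemma \ref{lem:C}, near a point of $D_s$ this extension is
$$0 \to \O/(\alpha,z) \xrightarrow{\beta} \O/(\alpha\beta,z) \to \O/(\beta,z) \to 0,$$
where $\alpha$, $\beta$ and $z = (z_1,z_2,\dots)$ are part of a system of local coordinates on $\Omega$. The Koszul resolution shows that $\mathcal{H}om(\sG_{s+1},\sG_s) = 0$ and that $\mathcal{E}xt^1(\sG_{s+1},\sG_s)$ is a line bundle on $D_s$, trivialized by this extension. So we need the $\C^\times$-invariant functions on $D_s$ to be constant.

Consider the smooth connected projective variety of subspaces $(W_1,V_1,V_2,W_2)$ with $W_1 \subset V_i \subset W_2$, $\dim W_1 = k-s-1$ and $\dim W_2 = N-k+s$. Over it take the vector bundle of maps $X: \C^N/W_2 \to W_1$. On $D_s$ we have $\rank A = s$ and $\rank B = k-s-1$. So setting $W_1 = X\C^N$ and $W_2 = V_1 + V_2$ identifies $D_s$ with the open subset of this bundle where $X$ and $V_1/W_1 \to W_2/V_2$ are both surjective. For each of these maps the source has rank one more than the target, so the complement has codimension at least two. An invariant function on $D_s$ therefore extends to the bundle, descends to the base, and is constant.

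{\bf Step 3.} On $\Omega$ the support of $\sG_{s+1}$ is disjoint from those of $\sG_0, \dots, \sG_{s-1}$. Hence
$$\Ext^1_\Omega(\sG_{s+1},\sT_{\le s}) \cong \Ext^1_\Omega(\sG_{s+1},\sG_s) \cong \C,$$
and likewise for $\sT'_{\le s}$. By Steps 1 and 2, the classes of $\sT_{\le s+1}$ and $\sT'_{\le s+1}$ in these groups are non-zero. So $\sT_{\le s} \cong \sT'_{\le s}$ on $\Omega$ implies $\sT_{\le s+1} \cong \sT'_{\le s+1}$ on $\Omega$, and the theorem follows by induction.
\end{proof}

In \cite{C} the next fact is deduced from $\sT(k)$ being an equivalence. We check it from the definition of $d_{s+1}$ instead.

\begin{Lemma}\label{lem:nonzero}
We have $d_{s+1} \ne 0$ for $0 \le s < k$.
\end{Lemma}
\begin{proof}
We omit shifts and the symbol $*$, and put $m = N-2k+s$. By definition \cite[Section 2.3]{CKL3}, $d_{s+1}$ is the composite
$$\sF^{(m+1)}\sE^{(s+1)} \xrightarrow{\iota\iota} \sF^{(m)}\sF\sE\sE^{(s)} \xrightarrow{1\varepsilon 1} \sF^{(m)}\sE^{(s)},$$
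where $\varepsilon$ is the counit of adjunction for the non-zero kernel $\sE$ from $Y(k-s)$ to $Y(k-s-1)$. We use three formal properties of a categorical $\mathfrak{sl}_2$ action \cite[Sections 2.1, 3.2 and Lemma 4.2]{CKL3}. The first two have analogues for $\sF$.
\begin{enumerate}
\item[(a)] There is an endomorphism $y$ of $\sE$ such that the maps $(y^i 1)\circ\iota$, for $0 \le i \le s$, identify $\sE\sE^{(s)}$ with a sum of copies of $\sE^{(s+1)}$.
\item[(b)] The nil affine Hecke algebra acts on $\sE^n$, and $\iota$ identifies $\sE^{(n)}$ with the image of its longest element. So the central element $y_1 + \dots + y_n$ induces an endomorphism $u_n$ of $\sE^{(n)}$, and $(y1)\circ\iota = \iota \circ u_{s+1} - (1u_s)\circ\iota$.
\item[(c)] For $n \le N-2(k-s) = m+s$, the identity kernel of $Y(k-s)$ is a direct summand of $\sE^{(n)}\sF^{(n)}$.
\end{enumerate}
Suppose $d_{s+1} = 0$. Endomorphisms of $\sF^{(m)}$ and $\sE^{(s)}$ commute with $1\varepsilon 1$. So by (b), the map $1\varepsilon 1$ vanishes on every summand given by (a), and hence is zero. Compose with $\sE^{(m)}$ on the left and $\sF^{(s)}$ on the right. Then (c) gives $\varepsilon = 0$, which is impossible since $\sE \ne 0$.
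\end{proof}

\section{Equivalences of stratified Atiyah flops}\label{sec:atiyah}

We can now prove the main theorem, which is \cite[Theorem 4.1]{C}.

\begin{Theorem}\label{thm:main}
Let $\tsL(k) = \O_{\tZ^o(k)}\big(\sum_{l=0}^k \binom{l+1}{2}[Z_l^o(k)]\big)\{k(N-2k)\}$. The kernel
$$\tsT(k) = \ti_*\tj_*\tsL(k) \in D(\tY(k) \times_{\A^1} \tY(N-k))$$
induces an equivalence $\tT(k): D(\tY(k)) \xrightarrow{\sim} D(\tY(N-k))$. Its restriction to $Y(k) \times Y(N-k)$ is $\sT(k)$.
\end{Theorem}
\begin{proof}
By flat base change, $\tj_*\tsL(k)$ is induced by $M\{k(N-2k)\}$. Since $t$ acts injectively on $M$, the last assertion is Theorem \ref{thm:kernel}. It remains to prove the equivalence.

{\bf Step 1.} We extend the kernel to the stack $\fY$. Let
$$\fH = [\{ (V_1,a,b,t) \in \G(k,N) \times \bV : aQ \subset V_1 \}/G].$$
On $\fH$ we have maps $A = b|_{V_1}: V_1 \to Q$ and $B = a: Q \to V_1$. They define a smooth morphism from $\fH$ to the space of all triples $(A,B,t)$ modulo $GL(V) \times G$. Let $\fZ \subset \fH$ be the preimage of $C$, and let $\sM$ be the sheaf on $\fZ$ induced by $M$. There are maps
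$$\tY(k) \xleftarrow{\pi_1} \fZ \xrightarrow{\pi_2} \fY$$
sending $(V_1,a,b,t)$ to $(ab,V_1,t)$ and to $(a,b,t)$. Since $\tY(k)$ is smooth and $\pi_2$ is projective, we get a functor
$$\Phi = \pi_{2*}(\pi_1^*(\cdot) \otimes \sM): D(\tY(k)) \to D(\fY).$$

Where $b$ is surjective, $\fZ$ is $\tZ(k)$. Where $a$ is injective, $V_1 = aQ$ and $B$ is invertible. There $\pi_1$ and $\pi_2$ are the same isomorphism onto $\tY(k)$. Moreover $\sM = \O$ there, because $\{\det B \ne 0\}$ lies in $C^o$ and meets only the component $C_0$. Thus
\begin{equation}\label{eq:res}
\res_- \circ\, \Phi\{k(N-2k)\} \cong \tT(k), \qquad \res_+ \circ\, \Phi \cong \mathrm{id}.
\end{equation}

{\bf Step 2.} We show that $\Phi$ takes values in $\sW_{-k}$. As $\tY(k)$ is a vector bundle over $\G(k,N)$, its derived category is generated by pullbacks of graded vector bundles $\sV$ on $\G(k,N)$. As a complex of $S$-modules, $\Phi(\sV)$ is the pushforward of $\sV \otimes \sM$ from $\G(k,N) \times \bV$ to $\bV$.

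By Corollary \ref{cor:weights}, the sheaf $\sM$ has a finite resolution by sums of bundles $\sV' \otimes U \otimes \O_\fH$, where $\sV'$ comes from $\G(k,N)$ and $U$ has weights in $[-k,-1]$. The Koszul resolution of $\O_\fH$ on $\G(k,N) \times \bV$ has terms $\wedge^i(Q \otimes (\C^N/V_1)^\vee)$, whose $G$-weights lie in $[0,N-k]$. So $\Phi(\sV)$ is an iterated cone of complexes
$$H^*(\G(k,N),\sV'') \otimes U' \otimes S,$$
where $G$ acts trivially on $\sV''$ and $U'$ has weights in $[-k,N-k-1]$. Hence $\Phi(\sV) \in \sW_{-k}$.

{\bf Step 3.} The functor $\res_+: \sW_{-k} \to D(\tY(k))$ is fully faithful by Proposition \ref{prop:window} below. By Step 2 and (\ref{eq:res}) it is an equivalence, with inverse $\Phi$. The symmetries of section \ref{sec:windows} now show that $\res_+$ and $\res_-$ are equivalences on every $\sW_w$. So $\tT(k)$ is an equivalence by (\ref{eq:res}).
\end{proof}

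\begin{Proposition}\label{prop:window}
The functors $\res_+$ and $\res_-$ are fully faithful on each $\sW_w$.
\end{Proposition}
\begin{proof}
By symmetry it is enough to treat $\res_-$. Let $F,F' \in \sW_w$ and let $\Delta \subset \bV$ be the locus where $b$ is not surjective. It suffices to show that the local cohomology $H^*_\Delta(\RHom_R(F,F'))$ has no $G$-invariants.

{\bf Step 1.} We pass to a slice. Identify $Q$ with $\C^k$. For $I = \{i_1 < \dots < i_m\}$ with $m < k$, let $\Delta_I$ be the locus where $I$ is the set of pivot columns of $b$, meaning those not in the span of earlier columns. These $G$-stable sets partition $\Delta$. As with Schubert cells, they can be ordered so that each is closed in the complement of its predecessors. So we may replace $\Delta$ by a single $\Delta_I$. Put $r = k-m \ge 1$.

Let $\Sigma \subset \bV$ be the affine subspace where the columns of $b$ indexed by $I$ are the first $m$ basis vectors. Let $G_I \subset G$ be the subgroup fixing these vectors. Then $[\Sigma/G_I]$ is the open substack of $[\bV/G]$ where those columns are independent, and it contains $[\Delta_I/G]$. Inside $\Sigma$, the set $\Delta_I$ is where $b$ is in reduced row echelon form. Its ideal $J$ is generated by certain entries of $b$, including all $r(N-m)$ free entries in the last $r$ rows.

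We grade everything by the one-parameter subgroup $\diag(1_m, z \cdot 1_r)$ of $G_I$. The entries in the last $r$ rows of $b$ have degree $-1$, those in the last $r$ columns of $a$ have degree $1$, and all other coordinates have degree $0$. The Lie algebra $\fu$ of the unipotent radical of $G_I$ has degree $-1$. The cohomology of $G_I$ is computed by the complex $(\wedge^*\fu^\vee \otimes \cdot\,)^{GL_r}$, so it vanishes on representations concentrated in positive degrees.

Restrict $F$ and $F'$ to $\Sigma$, where they are complexes over $\bar R = \C[\Sigma]/(\mu_{pq})$. For a graded quotient $T$ of $\C[\Sigma]$ which surjects onto $\bar R$, put
$$h^n(T) = H^n_J(\RHom_T(F,F')).$$
We must show that $h^*(\bar R)$ lives in positive degrees.

{\bf Step 2.} Take $T = \C[\Sigma]$. The module $H^*_J(\C[\Sigma])$ is spanned by monomials with negative exponents in the generators of $J$ and non-negative exponents in the other coordinates. So it lives in degrees at least $r(N-m)$. If $U$ and $U'$ have weights in $[w,w+N-1]$ then $\Hom(U,U')$ lives in degrees at least $-r(N-1)$. By the definition of $\sW_w$, it follows that $h^*(\C[\Sigma])$ lives in degrees at least $r - rm$.

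{\bf Step 3.} Next we impose the equations in the first $m$ rows of $\mu$. For $p \le m$ we have
$$\mu_{pq} = a_{i_p q} + \sum_{j \notin I} b_{pj}a_{jq} - t\delta_{pq}$$
on $\Sigma$. Hence $\C[\Sigma] = S' \otimes \Sym(E)$, where $E$ is the span of these $\mu_{pq}$ and $S'$ is the polynomial ring on the coordinates other than the $a_{i_pq}$. Since $E$ acts by zero on $F$ and $F'$, the K\"unneth formula gives
$$h^*(\C[\Sigma]) \cong h^*(S') \otimes \wedge^* E^\vee.$$
Exactly $rm$ of these $\mu_{pq}$ have degree $1$ and the rest have degree $0$, so $\det E^\vee$ has degree $-rm$. By Step 2, $h^*(S')$ lives in degrees at least $r > 0$.

{\bf Step 4.} The ring $\bar R$ is the quotient of $S'$ by the entries in the last $r$ rows of $\mu$. These form a regular sequence, and they have degree $0$ or $-1$. We impose them one at a time. Suppose $h^*(T)$ lives in positive degrees and $f \in T$ is the next equation. Applying $\RHom_{T/f}(\cdot,F')$ to the exact triangle
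$$F \otimes \C f\,[1] \to F \otimes^{\mathbf{L}}_T T/f \to F$$
gives exact sequences
$$h^{n-2}(T/f) \otimes (\C f)^\vee \to h^n(T/f) \to h^n(T).$$
Here $(\C f)^\vee$ has non-negative degree, and $h^n(T/f) = 0$ for $n \ll 0$. By induction on $n$, every $h^n(T/f)$ lives in positive degrees. Hence so does $h^*(\bar R)$.
\end{proof}

\section{General remarks}\label{sec:remarks}

\subsection{Choice of line bundles}

The proof explains the coefficients $\binom{l+1}{2}$. The interval $[s-k,s]$ of Lemma \ref{lem:Cs} moves by one from each component to the next. Because the coefficients have second difference one, the weights of the generators $g_s$ move by one in the opposite direction. The two motions cancel, which keeps all the syzygies in a single window.

\subsection{The Mukai flop}

We also recover the equivalence of \cite{CKL3}.

\begin{Corollary}\label{cor:mukai}
The kernel $\sT(k)$ induces an equivalence $D(Y(k)) \xrightarrow{\sim} D(Y(N-k))$.
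\end{Corollary}
\begin{proof}
Set $t=0$ throughout sections \ref{sec:windows} and \ref{sec:atiyah}, and replace $M$ by $M/tM$. The entries of $ba$ are still a regular sequence, and the resolution in Corollary \ref{cor:weights} reduces to one of $M/tM$. So the proofs apply unchanged. The resulting kernel is $\sT(k)$ by Theorem \ref{thm:kernel}.
\end{proof}

\subsection{Inverses}

Transposition preserves $M$. So the transpose of $\Phi$ inverts $\res_-$ on $\sW_{k+1-N}$, and its composite with $\res_+$ again has the kernel induced by $M$. To move from this window to $\sW_{-k}$ we tensor with $(\det Q)^{N-2k-1}$. The line bundle $\det Q$ restricts to $\det(V_1)\{2k\}$ on $\tY(k)$ and to $\det(\C^N/V_2)$ on $\tY(N-k)$. It follows that the inverse of $\tT(k)$ has kernel
$$\tsT(k) \otimes L^{N-2k-1}\{-2k\},$$
which agrees with \cite[Theorem 5.3]{C}.

\end{document}
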